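\documentclass[a4paper,12pt]{amsart}

\def\ddiv{\operatorname{div}}
\def\Der{\operatorname{Der}}
\def\lcf{\lbrack\! \lbrack}
\def\rcf{\rbrack\! \rbrack}
\def\A{{\mathbf A}}
\def\LL{{\mathbf L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Odd Poisson brackets and the laplacian of a square}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Kosmann-Schwarzbach and Monterde constructs a generator of
an odd Poisson bracket from any divergence operator. We deduce it, in
full generality, from the sign-free identity
$\Delta(u^2)=\ddiv(uX_u)=2u\Delta u+\lcf u,u\rcf$, in which $u$ is a
single even element and $X_u$ is its hamiltonian derivation. The same
argument shows exactly which part of the divergence axiom is needed and,
for an even bracket, yields the modular derivation.
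\end{abstract}

\maketitle

\section*{Introduction}

In the quantization method of Batalin and Vilkovisky \cite{BV}, the odd
Poisson bracket measures the failure of an operator $\Delta$, the ``odd
laplacian'', to be a derivation. One says that $\Delta$ generates the
bracket. On odd symplectic supermanifolds, Khudaverdian \cite{Kh}
described $\Delta f$ invariantly, as the divergence of the hamiltonian
vector field $X_f$. Kosmann-Schwarzbach and Monterde \cite{KSM}
introduced divergence operators on arbitrary graded commutative
algebras, and proved that $f\mapsto(-1)^{|f|}\frac12\ddiv X_f$ is a
generator, whatever the odd Poisson bracket and the divergence operator
may be (\cite{KSM}, Theorem 1.2). Their constructions of generators from
berezinian volumes and from graded connections both rest on this result.

Our aim is to simplify its proof. The proofs known to us, those of
Getzler in the symplectic case (\cite{G}, Proposition 2.3), of
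\cite{KSM}, and of Khudaverdian and Voronov (\cite{KV}, Section 1.2),
follow a common plan. For $f$ and $g$ of arbitrary degrees, one expresses
$X_{fg}$ as a signed sum of $fX_g$ and $gX_f$, takes the divergence of
each summand, and reorders the four resulting terms, checking that the
two cross terms add rather than cancel. We replace this by
$$
\Delta(u^2)=\ddiv(uX_u)=2u\,\Delta u+\lcf u,u\rcf \ , \qquad u \text{ even} \ .
$$
The first equality is the rule for differentiating a square, and it
accounts for the factor $\frac12$. The second is one application of the
divergence axiom. No sign occurs, and there are no terms to be reordered
or combined. Polarization then gives the theorem for even elements, and
any odd element becomes even when multiplied by an odd constant. The
earlier proof is already brief, and the gain is in computation rather
than in printed length, because we write out the routine extension of
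scalars that supplies the odd constants.

These devices are not new. Reduction to even elements is the ``even
rules'' principle explained by Deligne and Morgan (\cite{DM}, Section
1.7). Polarization with graded parameters is applied to quantum
antibrackets by Batalin and Lavrov \cite{BL}, and \v{S}evera uses an odd
parameter to fix the parity of a hamiltonian (\cite{S}, Section 2.2).
The expression $\Delta(u^2)-2u\Delta u$ is, up to a factor, the odd
analogue of the {\it carr\'e du champ} of diffusion theory \cite{BE}.
Formulas for $\Delta(u^n)$ are stated in \cite{G} and \cite{KV} as
consequences of the generating property. Closest to our computation is
that of $\Delta(e^w)$, for $w$ even, which is made directly from the
divergence axiom in \cite{KSM}, Section 2.2, in connection with the
master equation. What we add is the observation that such a one-variable
computation suffices to prove the theorem.

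\smallskip

Section \ref{sec1} contains the definitions and the complete proof
(Theorem \ref{main}), which relies on none of the works just cited. In
Section \ref{sec2}, we obtain a converse (Proposition \ref{converse})
and we treat even brackets (Proposition \ref{even}).

\smallskip

The ground field is of characteristic different from $2$. All gradings
are ${\mathbb Z}_2$-gradings, and an element $x$ is assumed homogeneous
when its degree $|x|$ is written.

\section{Divergence operators and generators} \label{sec1}

In this section, we fix the definitions, we adjoin odd constants, and we
prove the theorem.

\subsection{Odd brackets and divergence operators}

Let $\A$ be a graded commutative, associative algebra. By an {\it odd
bracket} on $\A$ we mean a bilinear map $\lcf~,~\rcf:\A\times\A\to\A$
such that each $X_f=\lcf f,~.~\rcf$ is a derivation of $\A$ of degree
$|f|-1$, and
\begin{equation} \label{skew}
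\lcf f,g\rcf=-(-1)^{(|f|-1)(|g|-1)}\lcf g,f\rcf \ .
\end{equation}
An {\it odd Poisson bracket} also satisfies the Jacobi identity, which
we shall not need.

Let $\LL\subset\Der\A$ be a graded $\A$-submodule containing every
$X_f$. The case considered in \cite{KSM} is $\LL=\Der\A$. A {\it
divergence operator} is an even linear map, $\ddiv:\LL\to\A$, satisfying
\begin{equation} \label{div}
\ddiv(fD)-f\ddiv D=(-1)^{|f||D|}D(f) \ .
\end{equation}

To an odd linear map $\Delta:\A\to\A$ we attach the bilinear map
\begin{equation} \label{gen}
\lcf f,g\rcf_\Delta=(-1)^{|f|}\bigl(\Delta(fg)-(\Delta f)g\bigr)-f\,\Delta g \ ,
\end{equation}
and $\Delta$ is called a {\it generator} of the bracket when
$\lcf~,~\rcf_\Delta=\lcf~,~\rcf$.

\subsection{Odd constants}

Let $\Lambda$ be the exterior algebra on two odd generators,
$\theta_1$ and $\theta_2$. For a graded vector space $V$, we set
$V_\Lambda=\Lambda\otimes V$, with
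$x\lambda=(-1)^{|x||\lambda|}\lambda x$. Homogeneous linear maps $T$ and
bilinear maps $P$ are extended by the usual rule of signs,
$$
T(\lambda x)=(-1)^{|T||\lambda|}\lambda\,Tx \ , \qquad
P(\lambda x,\mu y)=(-1)^{|x||\mu|}\lambda\mu\,P(x,y) \ ,
$$
so that $T(x\lambda)=(Tx)\lambda$. Thus $\A_\Lambda$ is the graded tensor
product algebra, $\LL_\Lambda$ is a module of derivations of
$\A_\Lambda$, and $\ddiv(\lambda D)=\lambda\ddiv D$. To extend the
bracket, we give its arguments their shifted degrees, $|f|-1$. This
means that $X_{\lambda f}=\lambda X_f$, which is a derivation belonging
to $\LL_\Lambda$.

\begin{lemma} \label{ext}
Each of the identities \eqref{skew} and \eqref{div} remains valid over
$\Lambda$.
\end{lemma}

\noindent{\it Proof.}
Each has the form $P(x,y)=(-1)^{|x||y|}Q(y,x)$, with shifted degrees in
the case of \eqref{skew}. Any such identity implies
$$
P(\lambda x,\mu y)=(-1)^{|x||\mu y|}\lambda\mu\,Q(y,x)
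=(-1)^{|\lambda x||\mu y|}Q(\mu y,\lambda x) \ . \qed
$$

\subsection{The generator defined by a divergence operator}

\begin{theorem}[Kosmann-Schwarzbach and Monterde] \label{main}
For any odd bracket and any divergence operator on $\A$, the formula
\begin{equation} \label{lap}
\Delta f=(-1)^{|f|}\,\tfrac12\ddiv X_f
\end{equation}
defines a generator of the bracket.
\end{theorem}

\noindent{\it Proof.}
Let $u$ be even. Since $\lcf h,u^2\rcf=2u\lcf h,u\rcf$ for all $h$,
skew-symmetry gives $X_{u^2}=2uX_u$. Therefore
\begin{equation} \label{square}
\lcf u,u\rcf_\Delta=\Delta(u^2)-2u\,\Delta u
=\ddiv(uX_u)-u\ddiv X_u=\lcf u,u\rcf \ .
\end{equation}
On even elements, both brackets are symmetric bilinear maps. They agree
on the diagonal, hence on all pairs of even elements. By Lemma
\ref{ext}, this conclusion holds in $\A_\Lambda$ as well.

On $\A_\Lambda$, Formula \eqref{lap} gives
$\Delta(\lambda f)=(-1)^{|\lambda|}\lambda\,\Delta f$, the usual
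extension of an odd map. In \eqref{gen}, this sign compensates the
change in the degree of the first argument. So, for $f,g\in\A$ and
$s,t\in\Lambda$,
\begin{equation} \label{out}
\lcf sf,gt\rcf_\Delta=s\,\lcf f,g\rcf_\Delta\,t \ , \qquad
\lcf sf,gt\rcf=s\,\lcf f,g\rcf\,t \ .
\end{equation}
Take $s=\theta_1^{|f|}$ and $t=\theta_2^{|g|}$, with exponents in
$\{0,1\}$. Then $sf$ and $gt$ are even, so the left-hand sides are
equal. Since $st\neq0$, it follows that
$\lcf f,g\rcf_\Delta=\lcf f,g\rcf$. \qed

\medskip

\noindent{\it Remark.}
On a smooth supermanifold, the theorem applies to the sections of the
structural sheaf over each open set. In particular, it covers the
divergence operators that are associated in \cite{KSM} with berezinian
volumes and with graded linear connections.

\section{Consequences of the proof} \label{sec2}

This section, which is not needed for Theorem \ref{main}, records two
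further uses of Equation \eqref{square}.

\subsection{A converse}

We have applied \eqref{div} only to pairs of the form $(u,X_u)$. These
instances are also necessary.

\begin{proposition} \label{converse}
Let $\delta:\LL\to\A$ be any even linear map. The operator
$\Delta f=(-1)^{|f|}\frac12\,\delta(X_f)$ generates the bracket if and
only if
\begin{equation} \label{crit}
\delta(uX_u)-u\,\delta(X_u)=X_u(u)
\end{equation}
for every even $u\in\A_\Lambda$.
\end{proposition}

\noindent{\it Proof.}
Neither \eqref{out} nor the first two equalities in \eqref{square}
depend on \eqref{div}. Thus \eqref{crit} states that
$\lcf u,u\rcf_\Delta=\lcf u,u\rcf$, and the preceding proof shows that
it is sufficient. Conversely, if the two brackets agree on $\A$, they
agree on $\A_\Lambda$ by \eqref{out}, whence \eqref{crit}. \qed

\medskip

\noindent{\sc Example.}
The odd constants cannot be omitted from this criterion. Let $\A$ be the
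exterior algebra of the non-abelian Lie algebra of dimension $2$, with
its Schouten bracket, and let $\delta=0$. The bracket of two even
elements of $\A$ vanishes, since scalars have zero bracket and the third
exterior power is $0$. So \eqref{crit} holds for all even $u\in\A$. But
the bracket is not $0$, and $\Delta=0$ does not generate it.

\subsection{Even brackets}

We now consider an even Poisson bracket $\{~,~\}$ on $\A$, so that
$X_f=\{f,~.~\}$ is a derivation of degree $|f|$, and
$\{f,g\}=-(-1)^{|f||g|}\{g,f\}$. The following fact is noted in
\cite{KSM}. On a Poisson manifold, the derivation in question is the
modular vector field \cite{W}.

\begin{proposition} \label{even}
For any divergence operator, the map $\Phi:f\mapsto\frac12\ddiv X_f$ is
a derivation of $\A$.
\end{proposition}

\noindent{\it Proof.}
Lemma \ref{ext} applies, with unshifted degrees. For even
$u\in\A_\Lambda$, the computation \eqref{square} reads
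$\Phi(u^2)-2u\,\Phi u=\{u,u\}=0$. By polarization,
$\Phi(uv)=(\Phi u)v+u\,\Phi v$ for even $u$ and $v$. We take $u=sf$ and
$v=gt$ as before and, $\Phi$ being even, we cancel $s$ and $t$. \qed

\medskip

The contrast between the two cases thus comes down to the bracket of an
even element with itself, which skew-symmetry forces to vanish for an
even bracket, but not for an odd one.

\begin{thebibliography}{99}

\bibitem{BE} Bakry, D., \'Emery, M., Diffusions hypercontractives,
{\sl S\'eminaire de Probabilit\'es XIX, Lecture Notes Math.} {\bf 1123},
Springer-Verlag (1985), 177--206.

\bibitem{BL} Batalin, I. A., Lavrov, P. M., Quantum antibrackets:
polarization and parametrization, arXiv:1711.00640.

\bibitem{BV} Batalin, I. A., Vilkovisky, G. A., Gauge algebra and
quantization, {\sl Phys. Lett.} {\bf B 102} (1981), 27--31.

\bibitem{DM} Deligne, P., Morgan, J. W., Notes on supersymmetry
(following Joseph Bernstein), {\sl Quantum Fields and Strings: A Course
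for Mathematicians}, vol.~1, Amer. Math. Soc. (1999), 41--97.

\bibitem{G} Getzler, E., Batalin-Vilkovisky algebras and two-dimensional
topological field theories, {\sl Commun. Math. Phys.} {\bf 159} (1994),
265--285, arXiv:hep-th/9212043.

\bibitem{Kh} Khudaverdian, O. M., Geometry of superspace with even and
odd brackets, {\sl J. Math. Phys.} {\bf 32} (1991), 1934--1937.

\bibitem{KV} Khudaverdian, H. M., Voronov, T., On odd Laplace operators,
{\sl Lett. Math. Phys.} {\bf 62} (2002), 127--142, arXiv:math/0205202.

\bibitem{KSM} Kosmann-Schwarzbach, Y., Monterde, J., Divergence
operators and odd Poisson brackets, {\sl Ann. Inst. Fourier} {\bf 52}
(2002), 419--456, arXiv:math/0002209.

\bibitem{S} \v{S}evera, P., Forms, half-densities, and the quantum odd
symplectic category in the BV formalism, arXiv:2606.23902.

\bibitem{W} Weinstein, A., The modular automorphism group of a Poisson
manifold, {\sl J. Geom. Phys.} {\bf 23} (1997), 379--394.

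\end{thebibliography}

\end{document}
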